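\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\WA}{{}^{W}\!\mathcal{A}}

\title{Spectral Measures for $G_2$ by Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evans and Pugh determined the joint spectral measures of the McKay graphs of $G_2$ and its maximal torus, and of the nimrep graphs of the known $G_2$ modular invariants. We give a short elementary proof, in which one computation with Fourier coefficients covers all levels $k\le\infty$ and each exceptional graph reduces to a $2\times2$ matrix. Four of the exceptional formulae need correction, and are proved in corrected form.
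\end{abstract}

{\footnotesize
\tableofcontents
}

\section{Introduction}

The spectral measures of the $ADE$ graphs were computed by Banica and Bisch \cite{BB}, who found that they become simple when lifted to the circle. Evans and Pugh lifted the measures of the $SU(3)$ nimrep graphs to the two-torus in \cite{EP1}, and treated $G_2$ in \cite{EP}. Here we reprove their determination of the joint spectral measures for $G_2$.

Let $\chi_1,\chi_2$ be the characters of the fundamental representations $\rho_1,\rho_2$ of $G_2$, of dimensions $7$ and $14$, viewed as functions on the maximal torus $\T^2$. Let $W=D_{12}$ be the Weyl group. Consider two graphs on a common vertex set, with commuting symmetric adjacency matrices $A_1,A_2$, and let $\Omega$ be the basis vector at a distinguished vertex, the root. Their \emph{joint spectral measure over} $\T^2$ is the $W$-invariant measure $\varepsilon$ such that
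\begin{equation}\label{eq:def}
\langle p(A_1,A_2)\Omega,\Omega\rangle=\int_{\T^2}p(\chi_1,\chi_2)\,\dd\varepsilon
\end{equation}
for all polynomials $p$. Its image under $\Psi=(\chi_1,\chi_2)$ is the usual joint spectral measure $\widetilde\nu$ on $\D=\Psi(\T^2)$, whose marginals are the spectral measures of $A_1$ and $A_2$. The same $\varepsilon$ serves for the graphs of any other representations, since every character is a polynomial in $\chi_1,\chi_2$ and its graph is that polynomial in $A_1,A_2$.

The main result of \cite{EP} gives $\varepsilon$ for every known $G_2$ modular invariant. For the diagonal invariant at level $k$, whose graphs are denoted by $\A_k(G_2)$, it is
\[
\dd\varepsilon=\frac{1}{192\pi^4}\,J^2\,\dd^{(k+4)},
\]
where $J$ is the Jacobian of $\Psi$ and $\dd^{(k+4)}$ is uniform on a subgroup of order $3(k+4)^2$. The proof there diagonalises the graphs by the Verlinde formula, matches a row of the Kac--Peterson $S$-matrix with $J$, and unfolds a sum over a fundamental domain. The McKay graphs $\A_\infty(G_2)$ of $G_2$ are reached as a limit, and those of the torus by multinomial expansions. The five exceptional nimreps are treated from tables of eigenvector entries.

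We start instead from the edges of the graphs. The adjacency matrices of $\A_k(G_2)$ act as the lattice walk does on functions that are odd in the walls of the alcove. The root vector is the sequence of Fourier coefficients of the Weyl denominator $J/4\pi^2$. These two facts give the formula for finite and infinite $k$ together. The proof uses no $S$-matrix, no Verlinde formula, no character or integration formula of Weyl, and no limit. For an exceptional nimrep we take its graph and exponents as given, as in \cite{EP}. We need only the first graph, and the weights come from a $2\times2$ matrix and one remaining vector. This calculation also shows that four of the five exceptional formulae in the arXiv version of \cite{EP} cannot hold as printed, since they do not have total mass one. Section \ref{sect:compare} lists the corrections.

The method of images is classical, and what we contribute is this direct route to the results of \cite{EP}. In representation theory the method is the Racah--Speiser rule and its affine form due to Kac and Walton \cite{Kac,Wal}, of which Lemma \ref{lem:fold} is an instance, checked here by hand. For walks it is the reflection principle of Gessel and Zeilberger \cite{GZ}, which Grabiner \cite{Gr} combined with sums over roots of unity in the classical alcoves. The $G_2$ walks are not reflectable in their sense, as some steps jump over a wall. The closest work is that of Liu and Wu \cite{LW}, who study Verlinde algebras of simple Lie algebras through a finite quotient of the weight lattice and its Fourier dual. Related discrete orthogonality relations and Jacobians appear in the cubature formulae of Moody and Patera \cite{MP} and of Li, Sun and Xu \cite{LSX}. For $k=\infty$ the answer is the familiar Weyl measure.

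Section \ref{sect:char} fixes coordinates and computes the Jacobian. The torus is treated in Section \ref{sect:torus}, the graphs $\A_k(G_2)$ in Section \ref{sect:Ak}, and the exceptional graphs in Section \ref{sect:exc}.

\section{Characters of $G_2$ on its maximal torus}\label{sect:char}

For $(\omega_1,\omega_2)=(e^{2\pi i\theta_1},e^{2\pi i\theta_2})\in\T^2$ put
\[
z_1=\omega_1,\qquad z_2=\omega_2^{-1},\qquad z_3=\omega_1^{-1}\omega_2,\qquad X=z_1+z_2+z_3,
\]
so that $z_1z_2z_3=1$. The group $W=S_3\times\Z_2$ acts by permuting the $z_i$ and by inverting all three. The fundamental characters are
\begin{equation}\label{eq:xy}
x=\chi_1=1+X+\overline X,\qquad y=\chi_2=X+\overline X+X\overline X-1 .
\end{equation}

We index the characters of $\T^2$ by Dynkin labels, writing $e_n=z_1^a(z_1/z_3)^b$ for $n=(a,b)\in\Z^2$. Then $\chi_j=\sum_{r\in R_j}e_r$ for the multisets
\[
R_1=\{0,\pm(1,0),\pm(1,-1),\pm(2,-1)\},\qquad
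R_2=R_1\sqcup\{0,\pm(0,1),\pm(3,-1),\pm(3,-2)\}.
\]
In the induced action of $W$ on $\Z^2$, inversion is $-1$ and the determinant of a permutation is its sign. Among the reflections in $W$ are
\[
s_1(a,b)=(-a,a+b),\qquad s_2(a,b)=(a+3b,-b),\qquad s_3(a,b)=(a,-a-b).
\]
The orbit of $\varrho=(1,1)$ consists of the twelve points
\begin{equation}\label{eq:orbit}
\pm(1,1),\quad\pm(-1,2),\quad\pm(4,-1),\quad\pm(4,-3),\quad\pm(5,-2),\quad\pm(5,-3).
\end{equation}
Define the Weyl denominator and the Jacobian by
\[
\Delta=\sum_{w\in W}\det(w)\,e_{w\varrho},\qquad J=\det\frac{\partial(x,y)}{\partial(\theta_1,\theta_2)} .
\]

\begin{Lemma}\label{lem:J}
The function $\Delta$ is real, and $J=4\pi^2\Delta$.
\end{Lemma}
\noindent\emph{Proof:}
The product $V=\prod_{i<j}(z_i-z_j)$ is the alternating sum of $z_1^2z_2$ over $S_3$, and $\overline V=-V$. Thus $XV$ is the alternating sum of $z_1^3z_2+z_1^2z_2^2+z_1^2z_2z_3$, to which only $z_1^3z_2=e_\varrho$ contributes. Hence $\Delta=XV+\overline{XV}=(X-\overline X)V$. On the other hand $\dd x\wedge\dd y=(X-\overline X)\,\dd X\wedge\dd\overline X$ by (\ref{eq:xy}), and
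\[
\frac{\dd X}{2\pi i}=(z_1-z_3)\,\dd\theta_1+(z_3-z_2)\,\dd\theta_2,\qquad
\frac{\dd\overline X}{2\pi i}=z_2(z_1-z_3)\,\dd\theta_1+z_1(z_3-z_2)\,\dd\theta_2 .
\]
Therefore $\dd X\wedge\dd\overline X=4\pi^2V\,\dd\theta_1\wedge\dd\theta_2$.
\hfill$\Box$

\subsection{Measures over $\T^2$ and over $\D$}

The $z_i$ are the roots of $t^3-Xt^2+\overline Xt-1$. By (\ref{eq:xy}) the pair $(x,y)$ determines $\{X,\overline X\}$, so the fibres of $\Psi$ are exactly the $W$-orbits. By the Stone--Weierstrass theorem, at most one $W$-invariant measure satisfies (\ref{eq:def}). Off a null set $\Psi$ is a twelve-to-one local diffeomorphism, so
\begin{equation}\label{eq:push}
\Psi_*(\dd\theta_1\,\dd\theta_2)=12\,|J|^{-1}\,\dd x\,\dd y\qquad\text{on }\D .
\end{equation}
The discriminant of the cubic is $V^2=|X|^4+18|X|^2-4(X^3+\overline X^3)-27$. Substituting $X+\overline X=x-1$ and $|X|^2=y-x+2$ in $\Delta^2=(X-\overline X)^2V^2$ gives
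\begin{equation}\label{eq:poly}
\frac{J^2}{16\pi^4}=\Delta^2=\big(4y+7-x^2-2x\big)\big(4(x+2)^3-(y+5x+5)^2\big).
\end{equation}

\section{Spectral measures for $\WA_\infty(G_2)$}\label{sect:torus}

The McKay graph $\WA_\infty^{\rho_j}(G_2)$ of the torus has vertex set $\Z^2$, root $0$, and an edge from $n$ to $n+r$ for each $r\in R_j$.

\begin{Thm}\label{thm:torus}
For the graphs $\WA_\infty^{\rho_j}(G_2)$, $j=1,2$, we have $\dd\varepsilon=\dd\theta_1\,\dd\theta_2$ over $\T^2$, and $\dd\widetilde\nu=12\,|J|^{-1}\,\dd x\,\dd y$ over $\D$.
\end{Thm}
\noindent\emph{Proof:}
The Fourier transform $\ell^2(\Z^2)\to L^2(\T^2)$ takes $\Omega$ to $1$ and the adjacency matrices to multiplication by $\chi_1,\chi_2$. This gives (\ref{eq:def}), and then (\ref{eq:push}) gives $\widetilde\nu$.
\hfill$\Box$

\section{Spectral measures for $\A_k(G_2)$, $k\le\infty$}\label{sect:Ak}

\subsection{The graphs and the walls of the alcove}

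Fix $1\le k\le\infty$ and put $\kappa=k+4$. We label the representation of highest weight $\lambda$ by $\lambda+\varrho$. The fusion graph $\A_k^{\rho_j}(G_2)$ of \cite[\S\S4, 5.1]{EP} then has root $\varrho$ and vertex set
\[
C=\{(a,b)\in\Z^2 \mid a>0,\ b>0,\ a+2b<\kappa\}.
\]
Its edges are those of $\WA_\infty^{\rho_j}(G_2)$ with both ends in $C$, except that we delete:
\begin{itemize}
\item for $j=1,2$, one loop at each vertex with $a=1$;
\item for $j=2$, the edges joining $(1,b)$ to $(2,b-1)$ and to $(2,b)$;
\item for $j=2$, one loop at each vertex with $b=1$, and one at each vertex with $a+2b=\kappa-1$.
\end{itemize}
Let $A_j$ be its adjacency matrix. Call a function on $\Z^2$ \emph{odd} if it changes sign under $s_1$, under $s_2$ and, when $k<\infty$, under $s_0(a,b)=(a,\kappa-a-b)$. An odd function vanishes on the fixed lines of these reflections, which are the walls $a=0$, $b=0$ and $a+2b=\kappa$.

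\begin{Lemma}\label{lem:fold}
If $f$ is odd and $n\in C$, then $\sum_{r\in R_j}f(n+r)=(A_jf|_C)(n)$.
\end{Lemma}
\noindent\emph{Proof:}
Steps that end on a wall contribute nothing. The table lists all steps from $n=(a,b)$ that end strictly beyond a wall, with the mirror image of $n+r$ in that wall. Only the first row occurs for $j=1$.
\[
\begin{array}{|c|c|c|}\hline
\text{condition on }n & r & \text{mirror image of }n+r\\ \hline
a=1 & (-2,1) & n\\
a=1 & (-3,1),\ (-3,2) & (2,b-1),\ (2,b)\\
a=2 & (-3,1),\ (-3,2) & (1,b),\ (1,b+1)\\
b=1 & (3,-2) & n\\
a+2b=\kappa-1 & (0,1) & n\\ \hline
\end{array}
\]
Each such step contributes minus the value of $f$ at the mirror image. The images that do not lie on a wall are precisely the ends of the deleted edges at $n$.
\hfill$\Box$

\subsection{Joint spectral measure for $\A_k(G_2)$}

Put $L=3\kappa\Z\times\kappa\Z$ for finite $k$, and $L=\{0\}$ for $k=\infty$. This lattice is $W$-invariant, since $3\Z\times\Z$ is spanned by the weights $z_i/z_j$. Let $\dd^{(\kappa)}$ be the Haar probability measure of the subgroup of $\T^2$ on which $e_n=1$ for all $n\in L$. It is $W$-invariant, and $\int e_n\,\dd^{(\kappa)}$ is $1$ for $n\in L$ and $0$ otherwise. For $k=\infty$ it is Lebesgue measure, and for finite $k$ it is the uniform measure on
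\[
F_k^W=\{(e^{2\pi iq_1/3\kappa},e^{2\pi iq_2/3\kappa})\mid q_1,q_2\in\Z,\ q_1+q_2\equiv0\bmod3\}.
\]

\begin{Thm}\label{thm:main}
For $1\le k\le\infty$, the graphs $\A_k^{\rho_j}(G_2)$, $j=1,2$, have joint spectral measure
\[
\dd\varepsilon=\frac{1}{192\pi^4}\,J^2\,\dd^{(k+4)}
\]
over $\T^2$. For $k=\infty$ the measure over $\D$ is $\dd\widetilde\nu=|J|\,\dd x\,\dd y/16\pi^4$.
\end{Thm}
\noindent\emph{Proof:}
For a polynomial $p(x,y)$ consider the Fourier coefficients
\[
f_p(n)=\int p(\chi_1,\chi_2)\,\Delta\,e_{-n}\,\dd^{(\kappa)} .
\]
They are $L$-periodic and satisfy $f_p(wn)=\det(w)f_p(n)$ for $w\in W$. As $s_0(n)=s_3(n)+(0,\kappa)$, the function $f_p$ is odd. Since $\chi_j=\sum_{r\in R_j}e_{-r}$, Lemma \ref{lem:fold} gives
\begin{equation}\label{eq:step}
f_{xp}|_C=A_1f_p|_C,\qquad f_{yp}|_C=A_2f_p|_C .
\end{equation}

Next, $f_1(n)$ is the sum of $\det(w)$ over those $w$ with $n-w\varrho\in L$. For $n\in C$ this condition forces $n=w\varrho$. Indeed, let $k$ be finite and $n-w\varrho=\kappa(3m,l)$. The linear forms $b$, $a+b$, $a+2b$ have modulus less than $\kappa$ at $n$, and at most $3$ on the orbit (\ref{eq:orbit}). So $l$, $3m+l$, $3m+2l$ all lie in $\{-1,0,1\}$, whence $m=l=0$. The only point of (\ref{eq:orbit}) in $C$ is $\varrho$, and thus $f_1|_C=\Omega$.

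By (\ref{eq:step}) we now have $p(A_1,A_2)\Omega=f_p|_C$, and so
\[
\langle p(A_1,A_2)\Omega,\Omega\rangle=f_p(\varrho)=\frac1{12}\sum_{w\in W}\det(w)f_p(w\varrho)=\frac1{12}\int p(\chi_1,\chi_2)\,|\Delta|^2\,\dd^{(\kappa)} .
\]
Lemma \ref{lem:J} and (\ref{eq:push}) put this in the stated forms.
\hfill$\Box$

\section{Joint spectral measures for the exceptional nimrep graphs}\label{sect:exc}

For a weight $\mu$ at level $k$, put $(a,b)=\mu+\varrho$ and $\zeta=e^{2\pi i/3\kappa}$. Let $t_\mu\in\T^2$ be the point $(z_1,z_2,z_3)=(\zeta^{a+3b},\zeta^a,\zeta^{-2a-3b})$, and let $\dd_\mu$ be the uniform probability measure on its $W$-orbit. To say that a nimrep is associated to a modular invariant $Z$ is to say that the joint eigenvalues of its matrices $G_{\rho_1},G_{\rho_2}$ are the points $\Psi(t_\mu)$, with multiplicities $Z_{\mu,\mu}$ (see \cite{BEK}, \cite[\S5]{EP}). The $\mu$ that occur are its exponents.

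The exponents needed below are in the following table. At level $3$, the entries $x,y$ come from the Gauss periods $\sum_{j=\pm1,\pm4,\pm5}\zeta^j=\frac12(1+\sqrt{21})$ and $\sum_{j=\pm2,\pm8,\pm10}\zeta^j=\frac12(1-\sqrt{21})$, and from the sum $-1$ of the primitive seventh roots of unity. At level $4$ they are sums of cosines of multiples of $\pi/12$. The last column follows from (\ref{eq:poly}), and is used only to express the weights in terms of $J$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|c|}\hline
k&\mu&\text{powers of }\zeta\text{ in }t_\mu&x&y&|J|/4\pi^2\\ \hline
3&(0,0)&4,1,-5&\frac12(3+\sqrt{21})&\frac12(3+\sqrt{21})&\frac12(7-\sqrt{21})\\
 &(1,1)&8,2,-10&\frac12(3-\sqrt{21})&\frac12(3-\sqrt{21})&\frac12(7+\sqrt{21})\\
 &(2,0)&6,3,-9&0&0&7\\ \hline
4&(0,0)&4,1,-5&2+\sqrt6&3+\sqrt6&2\sqrt3-2\sqrt2\\
 &(3,0)&7,4,-11&2-\sqrt6&3-\sqrt6&2\sqrt3+2\sqrt2\\
 &(0,1)&7,1,-8&\sqrt2&1-\sqrt2&2\sqrt3\\
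 &(4,0)&8,5,-13&-\sqrt2&1+\sqrt2&2\sqrt3\\
 &(1,1)&8,2,-10&0&-1&4\sqrt3\\
 &(2,0)&6,3,-9&1&0&4\sqrt2\\
 &(2,1)&9,3,-12&-1&0&4\sqrt2\\ \hline
\end{array}
\]

At each level the values of $x$ are distinct. For a vector $\xi$, let $\nu_\xi$ be the spectral measure of the single matrix $G=G_{\rho_1}$ at $\xi$, of total mass $\|\xi\|^2$. The spectral theorem then gives
\begin{equation}\label{eq:atoms}
\dd\varepsilon=\sum_\mu\nu_\Omega(\{\chi_1(t_\mu)\})\,\dd_\mu .
\end{equation}

The graphs $G$ were found by Di Francesco \cite{DF}; see also \cite{CRT} and \cite[\S\S5.2--5.6]{EP}. We write each as a $2\times2$ block matrix with the root as first vertex, using $0_r$ for the $r\times r$ zero matrix and $U_{r,s}$ for the $r\times s$ matrix of ones. In every case each block has constant row sums. Hence the normalised indicator vectors $u,v$ of the two classes of vertices span an invariant plane, on which $G$ acts by a symmetric $2\times2$ matrix $M$. If the first class has $r$ vertices, then $\Omega=r^{-1/2}u+\eta$ with $\eta\perp u,v$, and
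\begin{equation}\label{eq:split}
\nu_\Omega=\tfrac1r\,\nu_u+\nu_\eta,\qquad\|\eta\|^2=1-\tfrac1r .
\end{equation}
Here $\nu_u$ is the probability measure on the two eigenvalues of $M$ whose mean is $M_{11}$.

\subsection{Exceptional graphs $\E_3(G_2)$ and $\E_3^M(G_2)$: $(G_2)_3\to(E_6)_1$}

The exponents are $(0,0)$, $(1,1)$ and $(2,0)$ twice. The graph of the conformal embedding and its $\Z_3$-orbifold share the same $M$:
\[
\E_3:\ G=\begin{pmatrix}0_3&U_{3,1}\\U_{1,3}&3\end{pmatrix},\qquad
\E_3^M:\ G=\begin{pmatrix}0&U_{1,3}\\U_{3,1}&U_{3,3}\end{pmatrix},\qquad
M=\begin{pmatrix}0&\sqrt3\\\sqrt3&3\end{pmatrix}.
\]
So $\nu_u$ has mass $(7\mp\sqrt{21})/14$ at $\frac12(3\pm\sqrt{21})$. For $\E_3$ we have $r=3$ and $G\eta=0$, while for $\E_3^M$ we have $r=1$ and $\eta=0$. Equations (\ref{eq:atoms}) and (\ref{eq:split}) now give:

\begin{Thm}\label{thm:E3}
The joint spectral measures over $\T^2$ of $\E_3(G_2)$ and $\E_3^M(G_2)$ are, respectively,
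\begin{align*}
\dd\varepsilon&=\tfrac{7-\sqrt{21}}{42}\,\dd_{(0,0)}+\tfrac{7+\sqrt{21}}{42}\,\dd_{(1,1)}+\tfrac23\,\dd_{(2,0)}
=\frac{|J|}{84\pi^2}\big(\dd_{(0,0)}+\dd_{(1,1)}+2\dd_{(2,0)}\big),\\
\dd\varepsilon&=\tfrac{7-\sqrt{21}}{14}\,\dd_{(0,0)}+\tfrac{7+\sqrt{21}}{14}\,\dd_{(1,1)}
=\frac{|J|}{28\pi^2}\big(\dd_{(0,0)}+\dd_{(1,1)}\big).
\end{align*}
\end{Thm}

\subsection{Exceptional graphs $\E_4(G_2)$ and $\E_4^M(G_2)$: $(G_2)_4\to(D_7)_1$}

The exponents are $(0,0)$, $(3,0)$, $(0,1)$, $(4,0)$ and $(1,1)$ twice. With $B=\left(\begin{smallmatrix}1&1&0&0\\0&0&1&1\end{smallmatrix}\right)$, the graph of the conformal embedding and its $\Z_2$-orbifold are
\[
\E_4:\ G=\begin{pmatrix}0_4&B^T\\B&2U_{2,2}\end{pmatrix},\qquad
\E_4^M:\ G=\begin{pmatrix}0_2&B\\B^T&U_{4,4}\end{pmatrix},\qquad
M=\begin{pmatrix}0&\sqrt2\\\sqrt2&4\end{pmatrix}.
\]
So $\nu_u$ has mass $(3\mp\sqrt6)/6$ at $2\pm\sqrt6$. For $\E_4^M$ we have $r=2$, and $\eta=\frac12(1,-1;0,0,0,0)$ satisfies $G^2\eta=2\eta$ and $\langle G\eta,\eta\rangle=0$. Thus $\nu_\eta$ has mass $\frac14$ at each of $\pm\sqrt2$. For $\E_4$ we have $r=4$ and
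\[
\eta=\tfrac12(1,-1,0,0;0,0)+\tfrac14(1,1,-1,-1;0,0).
\]
The first term lies in $\ker G$ and gives mass $\frac12$ at $0$. The second satisfies the same two equations as before, and gives mass $\frac18$ at each of $\pm\sqrt2$. This proves:

\begin{Thm}\label{thm:E4}
The joint spectral measures over $\T^2$ of $\E_4(G_2)$ and $\E_4^M(G_2)$ are, respectively,
\begin{align*}
\dd\varepsilon&=\tfrac{3-\sqrt6}{24}\,\dd_{(0,0)}+\tfrac{3+\sqrt6}{24}\,\dd_{(3,0)}+\tfrac18\big(\dd_{(0,1)}+\dd_{(4,0)}\big)+\tfrac12\,\dd_{(1,1)}\\
&=\frac{\sqrt3\,|J|}{192\pi^2}\big(\dd_{(0,0)}+\dd_{(3,0)}+\dd_{(0,1)}+\dd_{(4,0)}+2\dd_{(1,1)}\big),\\
\dd\varepsilon&=\tfrac{3-\sqrt6}{12}\,\dd_{(0,0)}+\tfrac{3+\sqrt6}{12}\,\dd_{(3,0)}+\tfrac14\big(\dd_{(0,1)}+\dd_{(4,0)}\big)\\
&=\frac{\sqrt3\,|J|}{96\pi^2}\big(\dd_{(0,0)}+\dd_{(3,0)}+\dd_{(0,1)}+\dd_{(4,0)}\big).
\end{align*}
\end{Thm}

\subsection{Exceptional graph $\E_4^*(G_2)$}

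The permutation invariant at level $4$ has exponents $(0,0)$, $(3,0)$, $(1,1)$, $(2,0)$, $(2,1)$. Here
\[
G=\begin{pmatrix}K&U_{3,2}\\U_{2,3}&U_{2,2}\end{pmatrix},\qquad
K=\begin{pmatrix}0&1&1\\1&1&0\\1&0&1\end{pmatrix},\qquad
M=\begin{pmatrix}2&\sqrt6\\\sqrt6&2\end{pmatrix}.
\]
So $r=3$, and $\nu_u$ has mass $\frac12$ at each of $2\pm\sqrt6$. The vector $\eta=\frac13(2,-1,-1;0,0)$ satisfies $G\eta=-\eta$.

The first three vertices all have minimal Perron--Frobenius weight, so we also allow the second vertex, or equivalently the third, as root. Then $\eta=\frac12(0,1,-1;0,0)-\frac16(2,-1,-1;0,0)$. These two terms are eigenvectors with eigenvalues $1,-1$ and squared norms $\frac12,\frac16$. We obtain:

\begin{Thm}\label{thm:E4star}
The joint spectral measure over $\T^2$ of $\E_4^*(G_2)$, rooted at the vertex of $G$ without a loop, is
\[
\dd\varepsilon=\tfrac16\big(\dd_{(0,0)}+\dd_{(3,0)}\big)+\tfrac23\,\dd_{(2,1)} .
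\]
At either of the other vertices of minimal weight it is $\frac16(\dd_{(0,0)}+\dd_{(3,0)}+\dd_{(2,1)})+\frac12\dd_{(2,0)}$.
\end{Thm}

The weights in the first case are those tabulated in \cite[\S5.6]{EP}.

\begin{Rem}
The matrix $G$ above can be recovered without a drawing, as it is the only connected graph of a nimrep with these exponents. By the table, $G_{\rho_2}-G$ is a symmetric integer matrix with square $1$ and trace $1$ that fixes the Perron--Frobenius vector. It is therefore a permutation, say $(23)(45)$. On the odd vectors for this permutation, $G$ is a symmetric integer matrix with eigenvalues $1,0$, so we may take it to be $\mathrm{diag}(1,0)$. In the natural orthonormal basis of the even vectors it is then
\[
\begin{pmatrix}\alpha&\sqrt2\beta&\sqrt2\gamma\\\sqrt2\beta&p&s\\\sqrt2\gamma&s&q\end{pmatrix},
\qquad \alpha,\beta,\gamma,p,q,s\in\Z_{\ge0},\quad p\text{ odd},\quad q,s\text{ even},
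\]
with eigenvalues $2\pm\sqrt6$ and $-1$. The trace is $3$, so $(\alpha,p,q)$ is $(0,3,0)$, $(0,1,2)$ or $(2,1,0)$. The determinant $4\beta\gamma s-\alpha s^2-2q\beta^2-2p\gamma^2$ is $2$, so $\beta\gamma s\ne0$. The squares of the entries sum to $21$, which forces $\beta=\gamma=p=1$ and $s=2$. The determinant then gives $\alpha=0$ and $q=2$.
\end{Rem}

\subsection{Comparison with the formulae of Evans and Pugh}\label{sect:compare}

Theorems \ref{thm:torus} and \ref{thm:main} contain Theorems 3.1, 3.2, 5.1 and 5.2 of \cite{EP}. The exceptional results there are written with the measures $\dd^{(n,k)}$ and $\dd^{((n))}$ of \cite[Definition 2.1]{EP}. Comparing their supports with our table gives
\[
\dd^{(21/4,1/21)}=\tfrac13\big(\dd_{(0,0)}+\dd_{(1,1)}+\dd_{(2,0)}\big),\qquad
\dd^{(6,1/24)}=\tfrac13\big(\dd_{(0,0)}+\dd_{(3,0)}+\dd_{(2,1)}\big)
\]
at levels $3$ and $4$ respectively. At level $4$, and away from $J=0$, the measures $\dd^{((4))}$, $\dd^{((8))}$, $\dd^{((8/3))}$ equal $\frac23\dd_{(1,1)}$, $\frac23\dd_{(4,0)}$, $\frac23\dd_{(0,1)}$. In this notation Theorems \ref{thm:E3}--\ref{thm:E4star} read
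\begin{align*}
\E_3:&\quad\frac{|J|}{28\pi^2}\,\dd^{(21/4,1/21)}+\frac13\,\dd_{(2,0)},\\
\E_3^M:&\quad\frac{3|J|}{28\pi^2}\,\dd^{(21/4,1/21)}-\dd_{(2,0)},\\
\E_4:&\quad\frac{\sqrt3\,|J|}{64\pi^2}\,\dd^{(6,1/24)}+\frac{J^2}{1024\pi^4}\big(\dd^{((4))}+\dd^{((8))}+\dd^{((8/3))}\big)-\frac{\sqrt6}{12}\,\dd_{(2,1)},\\
\E_4^M:&\quad\frac{\sqrt3\,|J|}{32\pi^2}\,\dd^{(6,1/24)}+\frac{J^2}{512\pi^4}\big(\dd^{((8))}+\dd^{((8/3))}\big)-\frac{\sqrt6}{6}\,\dd_{(2,1)},\\
\E_4^*:&\quad\frac12\,\dd^{(6,1/24)}+\frac12\,\dd_{(2,1)} .
\end{align*}
The second line is \cite[Theorem 5.4]{EP}. The other four replace Theorems 5.3, 5.5, 5.6 and 5.7 there. As printed, those have total masses $5/6$, $35/4$, $7/20$ and $7/6$, whereas (\ref{eq:def}) with $p=1$ requires mass $1$. Finally, the polynomial for $J^2$ in \cite[\S3.2]{EP} should have its sign reversed, as in (\ref{eq:poly}).

\begin{thebibliography}{99}
\footnotesize

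\bibitem{BB} T. Banica and D. Bisch, Spectral measures of small index principal graphs, \emph{Comm. Math. Phys.} \textbf{269} (2007), 259--281.

\bibitem{BEK} J. B\"ockenhauer, D. E. Evans and Y. Kawahigashi, Chiral structure of modular invariants for subfactors, \emph{Comm. Math. Phys.} \textbf{210} (2000), 733--784.

\bibitem{CRT} R. Coquereaux, R. Rais and E. H. Tahri, Exceptional quantum subgroups for the rank two Lie algebras $B_2$ and $G_2$, arXiv:1001.5416.

\bibitem{DF} P. Di Francesco, Integrable lattice models, graphs and modular invariant conformal field theories, \emph{Internat. J. Modern Phys. A} \textbf{7} (1992), 407--500.

\bibitem{EP1} D. E. Evans and M. Pugh, Spectral measures and generating series for nimrep graphs in subfactor theory, arXiv:0906.4314; part II: $SU(3)$, arXiv:1002.2348.

\bibitem{EP} D. E. Evans and M. Pugh, Spectral measures for $G_2$, arXiv:1404.1863. All numbering refers to the arXiv text.

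\bibitem{GZ} I. M. Gessel and D. Zeilberger, Random walk in a Weyl chamber, \emph{Proc. Amer. Math. Soc.} \textbf{115} (1992), 27--31.

\bibitem{Gr} D. J. Grabiner, Random walk in an alcove of an affine Weyl group, and non-colliding random walks on an interval, arXiv:math/0011218.

\bibitem{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem{LSX} H. Li, J. Sun and Y. Xu, Discrete Fourier analysis and Chebyshev polynomials with $G_2$ group, \emph{SIGMA} \textbf{8} (2012), 067.

\bibitem{LW} Z. Liu and J. Wu, Antisymmetric characters and Fourier duality, arXiv:1805.04783.

\bibitem{MP} R. V. Moody and J. Patera, Cubature formulae for orthogonal polynomials in terms of elements of finite order of compact simple Lie groups, \emph{Adv. in Appl. Math.} \textbf{47} (2011), 509--535.

\bibitem{Wal} M. A. Walton, Fusion rules in Wess--Zumino--Witten models, \emph{Nuclear Phys. B} \textbf{340} (1990), 777--790.

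\end{thebibliography}

\end{document}
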